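\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbrn}{\mathbb{R}^n}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Vector-valued estimates for shifted operators via Carleson sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park determined the exact logarithmic growth, in terms of the shift, of the
vector-valued inequalities for shifted Peetre maximal functions. In this
article we give a short proof of that theorem in the full range of exponents.
Shifting a Carleson sequence increases its norm by at most a logarithmic
factor, as one sees by counting scales. This settles the case $p=\infty$, and
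the case $p<\infty$ follows by H\"older's inequality, Carleson's embedding and
duality. The scalar Hardy--Littlewood theorem is the only maximal inequality
that we use.
\end{abstract}

\maketitle

\section{Introduction}

For $R>0$, let $\mathcal{E}(R)$ consist of the tempered distributions $f$ on
$\bbrn$ with $\wh f$ supported in $\{|\xi|<2R\}$. These are smooth functions of
at most polynomial growth. We write $\mathcal{M}$ for the Hardy--Littlewood
maximal operator, $\mathcal{D}$ for the half-open dyadic cubes, and $\ell(P)$
for the side-length of a cube $P$. Sequences are indexed by $k\in\bbz$. The
\emph{Carleson norm} of a sequence of nonnegative measurable functions is
\[
\big\|\{a_k\}\big\|_{\CC}:=\sup_{P\in\mathcal{D}}\frac{1}{|P|}\int_P
\sum_{k:\,2^k\ell(P)\ge1}a_k(x)\,dx .
\]
The constants implicit in $\lesssim$ and $\sim$ may depend on the dimension and
on the fixed parameters, but never on the functions, the scale $k$, or the
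shift $y$.

For $\sigma>0$ and $0<t\le\infty$, the generalized Peetre maximal function of
\cite{ParkIUMJ} is
\[
\MM^t_{\sigma,2^k}f(x):=2^{kn/t}
\bigg\|\frac{f(x-\cdot)}{(1+2^k|\cdot|)^{\sigma}}\bigg\|_{L^t(\bbrn)},
\]
the case $t=\infty$ being due to Peetre \cite{Pe}. Given $y\in\bbrn$, we set
\[
\MM^t_{\sigma,2^k,y}f(x):=\MM^t_{\sigma,2^k}f(x-2^{-k}y)
\qquad\text{and}\qquad N(y):=\ln(e+|y|).
\]

Our purpose is to give a simple proof of the following result of Park
\cite[Theorem 1.1]{Park}.

\begin{theorem}\label{main}
Let $0<p,q,t\le\infty$, $\sigma>n/\min(p,q,t)$, $A>0$ and $r\in\mathbb{R}$.
\begin{enumerate}
\item Suppose that $p<\infty$ or $p=q=\infty$. The inequality
\begin{equation}\label{main1}
\big\|\{\MM^t_{\sigma,2^k,y}f_k\}\big\|_{L^p(\ell^q)}
\lesssim N(y)^r\,\big\|\{f_k\}\big\|_{L^p(\ell^q)}
\end{equation}
holds for all $y\in\bbrn$ and all $f_k\in\mathcal{E}(A2^k)$ if and only if
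$r\ge|1/p-1/q|$.
\item Suppose that $q<p=\infty$. The inequality
\begin{equation}\label{main2}
\big\|\{(\MM^t_{\sigma,2^k,y}f_k)^q\}\big\|_{\CC}^{1/q}
\lesssim N(y)^r\,\big\|\{|f_k|^q\}\big\|_{\CC}^{1/q}
\end{equation}
holds for all $y\in\bbrn$ and all $f_k\in\mathcal{E}(A2^k)$ if and only if
$r\ge1/q$.
\end{enumerate}
\end{theorem}

As in \cite{Park}, the upper bounds come from an estimate that involves no
Fourier supports. Fix $\nu>n$ and let $\Lambda(z):=c_\nu(1+|z|)^{-\nu}$,
normalized so that $\int\Lambda=1$. For measurable $g\ge0$, define the average
\[
T_k^yg(x):=\int_{\bbrn}\Lambda(z)\,g\big(x-2^{-k}(y+z)\big)\,dz .
\]

\begin{proposition}\label{prop}
Let $y\in\bbrn$ and let $g_k\ge0$ be measurable. Then
\begin{equation}\label{propC}
\big\|\{T_k^yg_k\}\big\|_{\CC}\lesssim N(y)\,\big\|\{g_k\}\big\|_{\CC}.
\end{equation}
Moreover, if $1\le q\le p<\infty$ or $1<p\le q\le\infty$, then
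\begin{equation}\label{propL}
\big\|\{T_k^yg_k\}\big\|_{L^p(\ell^q)}
\lesssim N(y)^{|1/p-1/q|}\,\big\|\{g_k\}\big\|_{L^p(\ell^q)}.
\end{equation}
\end{proposition}

Logarithmic bounds for the scalar shifted maximal function go back to Nagel and
Stein \cite{NS}; see also \cite[Chapter II, 5.10]{St} and \cite{Mu}. The bound
$N(y)^{1/p}$, which corresponds to $q=\infty$ in \eqref{propL}, appears for a
dyadic model in \cite[Proposition 3.31]{HL}. Dosidis, Park and Slav\'ikov\'a
\cite{DPS} obtained the exponent $|1/p-1/2|$ for the shifted square function
when $p\ge1$, by interpolation and duality. For $y=0$, Theorem \ref{main} is
the subject of \cite{Pe,Park2019,ParkIUMJ}. None of these estimates is used
below.

The proof in \cite{Park} starts from the range $q<p<\infty$. It applies the
sharp maximal function inequality of Fefferman and Stein \cite{FS72} and
divides the sharp function into four terms, which are estimated separately by
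localization, kernel decay and kernel smoothness. For $p=\infty$, three of
these estimates are repeated and combined with an embedding into
$L^\infty(\ell^\infty)$ derived from the unshifted theorem. We work in the
opposite order. We first bound the Carleson norm of a sequence of
\emph{pure translates} (Lemma \ref{shift}), where there is no kernel to
decompose. Averaging this bound gives \eqref{propC}. Applying it to the
normalized sequence $g_k/\sum_jg_j$ gives \eqref{propL} with $q=1$, from which
the other exponents follow. Thus a single count of scales accounts for the
logarithm in every case.

The individual ingredients have precedents. Setting aside about $N(y)$
exceptional scales is the usual source of the logarithm in this subject. That
idea, the passage from $q<p$ to $p<q$ by duality, and the examples in Section
\ref{secex} (apart from their modulations, which are not needed) are all in
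\cite{Park}. The combination of Jensen's inequality and duality for $q<p$ is
that of \cite{FS71}, and the normalization of $g_k$ is an elementary instance
of the factorization of tent spaces \cite{CV}. Lemmas \ref{embed} and
\ref{band} are known and do not involve the shift; we include their short
proofs.

\medskip

{\bf Organization.} Section \ref{seclem} contains two lemmas on Carleson
sequences, from which Proposition \ref{prop} is derived in Section
\ref{secprop}. We deduce the inequalities of Theorem \ref{main} in Section
\ref{secthm}, and show in Section \ref{secex} that the conditions on $r$ are
necessary.

\section{Key lemmas for the proof of Proposition \ref{prop}}\label{seclem}

Throughout this section, $\{a_k\}$ is a sequence of nonnegative measurable
functions with finite Carleson norm.

\begin{lemma}\label{shift}
For every $y\in\bbrn$,
\[
\big\|\{a_k(\cdot-2^{-k}y)\}\big\|_{\CC}\lesssim N(y)\,\big\|\{a_k\}\big\|_{\CC}.
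\]
\end{lemma}

\begin{proof}
Fix $P\in\mathcal{D}$. We have to estimate
\[
\sum_{k:\,2^k\ell(P)\ge1}\ \int_{P-2^{-k}y}a_k(x)\,dx .
\]
If $2^k\ell(P)\ge|y|$, then $P-2^{-k}y$ lies in the concentric cube $3P$, which
is a union of $3^n$ dyadic cubes of side-length $\ell(P)$. Hence these terms
\emph{together} contribute at most $3^n|P|\,\|\{a_k\}\|_{\CC}$. The remaining
terms satisfy $1\le2^k\ell(P)<|y|$, so their number is $\lesssim N(y)$.
\emph{Each} of them is at most $2^n|P|\,\|\{a_k\}\|_{\CC}$, because any
translate of $P$ is covered by $2^n$ dyadic cubes of side-length $\ell(P)$.
\end{proof}

The second lemma is Carleson's embedding theorem \cite{Ca}, with its standard
proof (cf.\ \cite[Chapter II, \S2]{St}).

\begin{lemma}\label{embed}
If $1<\rho<\infty$ and $0\le h\in L^\rho(\bbrn)$, then
\[
\sum_{k}\int_{\bbrn}a_k\,(T_k^0h)^{\rho}\,dx
\lesssim\big\|\{a_k\}\big\|_{\CC}\,\|h\|_{L^\rho}^{\rho}.
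\]
\end{lemma}

\begin{proof}
Since $\Lambda$ is radially decreasing and integrable,
$T_k^0h\lesssim\mathcal{M}h$. If $x$ and $x'$ lie in the same dyadic cube of
side-length $2^{-k}$, then $\Lambda(2^k(x-\cdot))\sim\Lambda(2^k(x'-\cdot))$,
and so $T_k^0h(x)\le C\mathcal{M}h(x')$. Therefore, for $\lambda>0$, the set
$\{T_k^0h>C\lambda\}$ is covered by dyadic cubes of side-length $2^{-k}$
contained in $\Omega_\lambda:=\{\mathcal{M}h>\lambda\}$. As
$|\Omega_\lambda|<\infty$, each of them lies in one of the maximal dyadic cubes
$P\subset\Omega_\lambda$, and these are disjoint. Thus
\[
\sum_k\int_{\{T_k^0h>C\lambda\}}a_k\,dx
\le\sum_{P}\int_P\sum_{k:\,2^k\ell(P)\ge1}a_k\,dx
\le\big\|\{a_k\}\big\|_{\CC}\,|\Omega_\lambda| .
\]
Now integrate against $\rho\lambda^{\rho-1}\,d\lambda$ and use
$\|\mathcal{M}h\|_{L^\rho}\lesssim\|h\|_{L^\rho}$.
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{secprop}

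We may assume that the right-hand sides are finite. Since $\Lambda$ is an even
probability density, for $g,h\ge0$ we have
\begin{equation}\label{basic}
\int_{\bbrn}h\,T_k^yg\,dx=\int_{\bbrn}g\,T_k^{-y}h\,dx
\qquad\text{and}\qquad
(T_k^yg)^q\le T_k^y(g^q)\quad(1\le q<\infty).
\end{equation}
Moreover, $T_k^y$ is a contraction on $L^p$ for $1\le p\le\infty$, which proves
\eqref{propL} when $p=q$.

\subsection{Proof of \eqref{propC}}
By Tonelli's theorem and Lemma \ref{shift},
\begin{align*}
\big\|\{T_k^yg_k\}\big\|_{\CC}
&\le\int_{\bbrn}\Lambda(z)\,
\big\|\big\{g_k\big(\cdot-2^{-k}(y+z)\big)\big\}\big\|_{\CC}\,dz\\
&\lesssim\big\|\{g_k\}\big\|_{\CC}\int_{\bbrn}\Lambda(z)N(y+z)\,dz .
\end{align*}
The last integral is $\lesssim N(y)$, because $N(y+z)\le N(y)+N(z)$ and
$\nu>n$.

\subsection{The case when $1\le q<p<\infty$}\label{secqp}
Suppose first that $q=1$, and write
\[
g_k=a_kG,\qquad\text{where}\quad G:=\sum_jg_j
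\]
and $a_k:=0$ wherever $G\in\{0,\infty\}$; recall that $G<\infty$ almost
everywhere. Then $\sum_ka_k\le1$, and in particular $\|\{a_k\}\|_{\CC}\le1$.
Let $h\ge0$ with $\|h\|_{L^{p'}}=1$. By \eqref{basic} and H\"older's inequality
for the measure $a_k(x)\,dx$ on $\bbz\times\bbrn$,
\begin{align*}
\int_{\bbrn}h\sum_kT_k^yg_k\,dx
&=\sum_k\int_{\bbrn}a_k\,G\;T_k^{-y}h\,dx\\
&\le\|G\|_{L^p}\bigg(\sum_k\int_{\bbrn}
a_k(x)\,T_k^0h(x+2^{-k}y)^{p'}\,dx\bigg)^{1/p'}\\
&=\|G\|_{L^p}\bigg(\sum_k\int_{\bbrn}
a_k(x-2^{-k}y)\,T_k^0h(x)^{p'}\,dx\bigg)^{1/p'}\\
&\lesssim N(y)^{1/p'}\,\|G\|_{L^p},
\end{align*}
where the last step combines Lemmas \ref{embed} and \ref{shift}. Taking the
supremum over $h$ gives \eqref{propL} for $q=1$.

For general $q$, we use \eqref{basic} and apply this estimate in
$L^{p/q}(\ell^1)$ to get
\[
\big\|\{T_k^yg_k\}\big\|_{L^p(\ell^q)}^q
\le\Big\|\sum_kT_k^y(g_k^q)\Big\|_{L^{p/q}}
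\lesssim N(y)^{1-q/p}\,\big\|\{g_k\}\big\|_{L^p(\ell^q)}^q .
\]

\subsection{The case when $1<p<q\le\infty$}
Here $1\le q'<p'<\infty$ and $1/q'-1/p'=1/p-1/q$. Let $h_k\ge0$ with
$\|\{h_k\}\|_{L^{p'}(\ell^{q'})}=1$. By \eqref{basic}, H\"older's inequality
and Section \ref{secqp},
\[
\sum_k\int_{\bbrn}h_k\,T_k^yg_k\,dx
=\sum_k\int_{\bbrn}g_k\,T_k^{-y}h_k\,dx
\lesssim N(y)^{1/p-1/q}\,\big\|\{g_k\}\big\|_{L^p(\ell^q)} .
\]
The supremum of the left-hand side over such $\{h_k\}$ is
$\|\{T_k^yg_k\}\|_{L^p(\ell^q)}$, also when $q=\infty$. This completes the
proof. \qed

\section{Proof of Theorem \ref{main}: sufficiency}\label{secthm}

Fix a Schwartz function $\eta$ with $\eta(0)=1$ whose Fourier transform is
supported in $\{|\xi|\le A\}$. The Fourier support of $f_k$ enters only through
the following form of the Plancherel--P\'olya--Nikol'skii inequality, which is
due to Park \cite{ParkIUMJ}.

\begin{lemma}\label{band}
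If $0<s\le t\le\infty$, $\sigma>0$ and $f\in\mathcal{E}(A2^k)$, then
\[
|f(x)|\lesssim\MM^t_{\sigma,2^k}f(x)\lesssim\MM^s_{\sigma,2^k}f(x),
\qquad x\in\bbrn.
\]
\end{lemma}

\begin{proof}
After a translation and a dilation we may take $x=0$ and $k=0$. For
$w\in\bbrn$, the function $F:=f\,\eta(\cdot-w)$ is bounded and integrable, and
$\wh F$ is supported in $\{|\xi|\le3A\}$. Hence $F=\Gamma*F$ for a Schwartz
function $\Gamma$ depending only on $A$ and $n$. It follows that
$\|F\|_{L^\infty}\lesssim\|F\|_{L^s}$: for $s\ge1$ by H\"older's inequality,
and for $s<1$ from
$\|F\|_{L^\infty}\lesssim\|F\|_{L^1}\le\|F\|_{L^\infty}^{1-s}\|F\|_{L^s}^s$.
Since $|\eta(z-w)|\lesssim(1+|w|)^\sigma(1+|z|)^{-\sigma}$, we obtain
\[
|f(w)|=|F(w)|\lesssim(1+|w|)^{\sigma}\,\MM^s_{\sigma,1}f(0).
\]
This is the second inequality for $t=\infty$. The other values of $t$ follow
from $\|\cdot\|_{L^t}\le\|\cdot\|_{L^s}^{s/t}\|\cdot\|_{L^\infty}^{1-s/t}$.
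The first inequality is the last display with $w=0$ and $s=t$.
\end{proof}

Choose $s$ with $n/\sigma<s<\min(p,q,t)$ and take $\nu:=\sigma s>n$ in the
definition of $T_k^y$. By Lemma \ref{band} and a change of variables,
\begin{equation}\label{pointwise}
\big(\MM^t_{\sigma,2^k,y}f_k\big)^s
\lesssim\big(\MM^s_{\sigma,2^k,y}f_k\big)^s
=c_\nu^{-1}\,T_k^y\big(|f_k|^s\big).
\end{equation}
In case (1), we apply \eqref{propL} to $g_k=|f_k|^s$ with the exponents
$(p/s,q/s)$ and take $s$-th roots. This gives \eqref{main1} with
$r=|1/p-1/q|$. In case (2), \eqref{pointwise} and \eqref{basic} yield
$(\MM^t_{\sigma,2^k,y}f_k)^q\lesssim T_k^y(|f_k|^q)$, so \eqref{propC} gives
\eqref{main2} with $r=1/q$. Larger values of $r$ are also admissible, since
$N(y)\ge1$. \qed

\begin{remark}
By the identity in \eqref{pointwise}, Proposition \ref{prop} also yields
\cite[Proposition 1.2]{Park}, in which no Fourier support is assumed. The
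additional term $\|\{f_k\}\|_{L^\infty(\ell^\infty)}$ in the second part of
that proposition can be omitted.
\end{remark}

\section{Counterexamples}\label{secex}

Let $|y|\ge2$ and $m:=\lfloor\log_2|y|\rfloor\sim N(y)$. The points $2^{-k}y$,
$1\le k\le m$, are at distance at least $1$ from one another. For these $k$ we
let $f_k$ be a translate of $\eta$, so that $f_k\in\mathcal{E}(A2^k)$, and we
put $f_k:=0$ for all other $k$. By Lemma \ref{band},
\begin{equation}\label{lower}
\MM^t_{\sigma,2^k,y}f_k(x)\gtrsim\big|f_k(x-2^{-k}y)\big| .
\end{equation}

\subsection{When $0<p\le q\le\infty$}
Take $f_k:=\eta$ for $1\le k\le m$, so that
$\|\{f_k\}\|_{L^p(\ell^q)}\sim m^{1/q}$. Choose $0<\delta<1/2$ with
$|\eta|\ge1/2$ on $B(0,\delta)$. By \eqref{lower},
$\MM^t_{\sigma,2^k,y}f_k\gtrsim1$ on $B(2^{-k}y,\delta)$, and these $m$ balls
are disjoint. Hence \eqref{main1} implies $m^{1/p}\lesssim m^{r+1/q}$. Letting
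$|y|\to\infty$, we get $r\ge1/p-1/q$.

\subsection{When $0<q<p\le\infty$}
Take $f_k:=\eta(\cdot+2^{-k}y)$ for $1\le k\le m$, and let $S:=\sum_k|f_k|^q$.
Then $\|S\|_{L^1}\lesssim m$, while $\|S\|_{L^\infty}\lesssim1$ because $\eta$
decays rapidly and the points $2^{-k}y$ are separated. Consequently,
\[
\big\|\{f_k\}\big\|_{L^p(\ell^q)}=\|S\|_{L^{p/q}}^{1/q}\lesssim m^{1/p}
\qquad\text{and}\qquad
\big\|\{|f_k|^q\}\big\|_{\CC}\le\|S\|_{L^\infty}\lesssim1 .
\]
On the other hand, \eqref{lower} gives
\[
\sum_{k=1}^m\big(\MM^t_{\sigma,2^k,y}f_k\big)^q\gtrsim m\,|\eta|^q .
\]
So the left-hand sides of \eqref{main1} and \eqref{main2} are
$\gtrsim m^{1/q}$; for the latter, test with $P=[0,1)^n$. Thus \eqref{main1}
for $p<\infty$, or \eqref{main2} for $p=\infty$, implies
$m^{1/q}\lesssim m^{r+1/p}$. Letting $|y|\to\infty$, we get $r\ge1/q-1/p$. This
completes the proof of Theorem \ref{main}. \qed

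\end{document}
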